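\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Roll}{\mathcal{R}_\alpha}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}_h}

\begin{document}

\begin{center}
\large\bf Optimal rates for surface area estimation from inside data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S\subset\R^d$, $d\geq2$, be a compact set satisfying the inside and outside rolling conditions. We determine how accurately the area of $\partial S$ can be recovered from points of $S$.

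First, the Crofton-type estimator of Aaron, Cholaquidis and Fraiman has error $O(\eps)$ on every $\eps$-dense subset of $S$, and this order is optimal. Their bounds were $O(\sqrt\eps)$ under one extra hypothesis, and $O(\eps)$ for a truncated estimator under two.

Second, for $n$ iid points from an unknown density bounded from below on $S$, the minimax rate is exactly $(n\log n)^{-2/(d+1)}$. The previous upper bound was $(\log n/n)^{2/(d+1)}$. The optimal rate is attained by an explicit estimator with no tuning parameter. If the density is also bounded from above, the minimax risk is $n^{-2/(d+1)}\exp(-\Theta(\sqrt{\log n}))$. The conjectured rate $n^{-(d+3)/(2d+2)}$ is therefore unattainable in both models, in every dimension.
\end{abstract}

\section{Introduction}

\subsection{On estimating a surface area from inside data}

Many estimators of the area of a boundary $\partial S$ use observations on both of its sides (see \cite{cfr,jy}). Here only a subset $\X\subset S$ is observed. For uniform samples in the plane, the perimeter of the $\alpha$-shape converges at the rate $(\log n/n)^{2/3}$, as shown in \cite{ar}. In any dimension one can fit a polynomial to the volumes of the parallel sets of $\X$. This idea is used in \cite{ccm} and \cite{cp}, and the rate $(\log n/n)^{1/d}$ is obtained for it in \cite{reach}.

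Our starting point is the work of Aaron, Cholaquidis and Fraiman \cite{acf}, who assume that a ball rolls on both sides of $\partial S$. They combine Crofton's formula with the Devroye--Wise estimator. When $d_H(\X,S)\le\eps$, they bound the error by $O(\sqrt\eps)$ under an extra condition called $(C,\eps_0)$-regularity. If, in addition, a bound on the number of intersections of $\partial S$ with a line is available, a truncated estimator has error $O(\eps)$. They also study the area of the $\alpha$-convex hull. For an iid sample from a density bounded from below, it converges at the rate $(\log n/n)^{2/(d+1)}$, which to our knowledge is the best published rate in this model. Finally, they record the conjecture that the minimax rate is $n^{-(d+3)/(2d+2)}$, the rate found in \cite{apr} for the volume under uniform sampling.

More recently, Cohen-Steiner and Commaret \cite{cc} obtained an error linear in the Hausdorff distance, under mild regularity conditions, with a different estimator based on persistent homology.

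\subsection{Roadmap}

Section \ref{sec:back} fixes the notation. In Section \ref{sec:dw} we show that the untruncated Crofton estimator of \cite{acf} has error $O(\eps)$ without either extra hypothesis. A linear rate was already known for other estimators (\cite{cc}, and the hull in \cite{acf}). The point of Theorem \ref{th:dw} is that this simple one attains it, with explicit constants that are asymptotically within a factor $8$ of the best possible in every dimension.

Section \ref{sec:iid} contains the main result: in the iid model of \cite{acf}, the minimax rate is
\[
r_n=(n\log n)^{-2/(d+1)}.
\]
We use Steiner's formula, as in \cite{cp,reach}, to reduce the problem to measuring the set of balls of a given radius that have positive probability. This is a continuous analogue of estimating the support size of a discrete distribution. There, weights of alternating sign, which go back to Good and Toulmin \cite{gt}, make $n$ observations as informative as $n\log n$ are for the plug-in method (see \cite{vv,osw,wy}). We borrow this principle, and also the moment matching method of Wu and Yang \cite{wy} for the lower bounds. The same section treats densities bounded from above, and reflected Brownian motion.

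The rates are discussed in Section \ref{sec:rates}, and all proofs are in the Appendix.

\section{Background}\label{sec:back}

\subsection{Notations}

Throughout, $d\ge2$. We write $\B(x,r)$ and $\mathring\B(x,r)$ for closed and open balls, $d(x,E)$ for the distance from a point to a set, and $B(E,r)=\{x:d(x,E)\le r\}$. The Hausdorff distance is $d_H$. Lebesgue measure is $|\cdot|_d$, and $\omega_d=|\B(0,1)|_d$. The $(d-1)$-dimensional Hausdorff measure is $|\cdot|_{d-1}$. For a compact set $S$, put
\[
A(S)=|\partial S|_{d-1},\qquad V(\rho)=|B(S,\rho)|_d,\qquad \phi(x)=d(x,S)-d(x,S^c),\qquad \Gamma_t=\{\phi=t\}.
\]
The signed distance $\phi$ is $1$-Lipschitz. For a random variable $Z$, $\|Z\|_q=(\E|Z|^q)^{1/q}$.

\subsection{Crofton's formula}

For a unit vector $\theta$ and $y\in\theta^\perp$, let $r_{\theta,y}=y+\R\theta$. Let $d\theta$ be the uniform probability on the unit sphere, and $\beta(d)=\int|\theta_1|\,d\theta$. For a function $g$ on lines, set
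\[
\I[g]=\frac1{\beta(d)}\int\!\!\int_{\theta^\perp}g(\theta,y)\,dy\,d\theta .
\]
If $\Gamma$ is $(d-1)$-rectifiable and $n_\Gamma(\theta,y)=\#(r_{\theta,y}\cap\Gamma)$, then $\I[n_\Gamma]=|\Gamma|_{d-1}$ (see \cite[3.2.26]{fed69}).

\subsection{Restrictions on the shape and on the density}

\begin{definition}
A non-empty compact set $S$ belongs to $\Roll$ if for each $p\in\partial S$ there is a unit vector $\eta_p$ such that $\B(p-\alpha\eta_p,\alpha)\subset S$ and $\mathring\B(p+\alpha\eta_p,\alpha)\cap S=\emptyset$.
\end{definition}

We use the following standard facts about $S\in\Roll$ (see \cite[Theorem 1]{wal} and \cite[Sections 4 and 5]{fed59}). The boundary is a $\mathcal C^1$ hypersurface with Lipschitz outer normal $\eta$. Its principal curvatures $\kappa_i$ exist almost everywhere, and $|\kappa_i|\le1/\alpha$. For $\rho\le\alpha$, each point of $S$ lies in a ball of radius $\rho$ contained in $S$. If $p$ is a point of $\partial S$ nearest to $x$, then $x=p+\phi(x)\eta_p$. For $|t|<\alpha$ and $-\alpha\le t_1<t_2\le\alpha$,
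\begin{equation}\label{tube}
|\Gamma_t|_{d-1}=\int_{\partial S}\prod_{i=1}^{d-1}(1+t\kappa_i(p))\,dp,\qquad
|\{t_1\le\phi\le t_2\}|_d=\int_{t_1}^{t_2}|\Gamma_t|_{d-1}\,dt .
\end{equation}
This gives Steiner's formula: on $[0,\alpha]$, $V$ is a polynomial of degree at most $d$ with $V'(0)=A(S)$. It also gives $|\Gamma_t|_{d-1}\le2^{d-1}A(S)$ and $A(S)\le d|S|_d/\alpha$.

\begin{definition}
For $0<c_0<c_1\le\infty$, let $\F(\alpha,c_0,c_1)$ be the class of probability densities $f$ that vanish outside some $S\in\Roll$ and satisfy $c_0\le f\le c_1$ on $S$. The minimax risk is
\[
R_n(\alpha,c_0,c_1)=\inf_{\hat A}\ \sup_{f\in\F(\alpha,c_0,c_1)}\E\big|\hat A(X_1,\dots,X_n)-A(S)\big|,
\]
where the $X_i$ are iid with density $f$ and the infimum is over all estimators.
\end{definition}

The iid model of \cite{acf} is the case $c_1=\infty$. In each class, $|S|_d\le1/c_0$ and $A(S)\le d/(c_0\alpha)$. We always assume that $c_0\omega_d\alpha^d<1$, since otherwise $S$ can only be a ball of radius $\alpha$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,\alpha,c_0,c_1$ and may change from line to line. The threshold implicit in ``$n$ large enough'' depends on the same quantities.

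\section{The Devroye--Wise based estimator under the rolling conditions alone}\label{sec:dw}

Let $\X\subset S$ be compact, for instance a finite set or a trajectory. Let $\hat n(\theta,y)$ be twice the number of connected components of $r_{\theta,y}\cap B(\X,4\eps)$ that meet $B(\X,\eps)$. This is the output of the gluing procedure of \cite{acf}, and the estimator of that paper is $\hat I_{d-1}(\X,\eps)=\I[\hat n]$.

\begin{theorem}\label{th:dw}
Let $0<4\eps<\alpha$.
\begin{enumerate}
\item If $S\in\Roll$, $\X\subset S$ and $d_H(\X,S)\le\eps$, then
\[
\Big(1-\frac{4\eps}\alpha\Big)^{d-1}\le\frac{\hat I_{d-1}(\X,\eps)}{A(S)}\le\Big(1+\frac\eps\alpha\Big)^{d-1}.
\]
\item For any positive estimator $\hat A(\X)$, possibly depending on $\eps$ and $\alpha$, the supremum of $|\log(\hat A(\X)/A(S))|$ over such pairs $(S,\X)$ with $\X$ finite is at least $\frac{d-1}2\log(1+\eps/\alpha)$.
\item Suppose only that $S$ is the closure of a bounded Lipschitz open set and has reach at least $\alpha$, so that it may have corners. If $\X\subset S$ and $d_H(\X,S)\le\eps$, then $|\hat I_{d-1}(\X,\eps)-A(S)|\le C_S\,\eps$, where $C_S$ depends only on $S$ and $\alpha$.
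\end{enumerate}
\end{theorem}

The proof in \cite{acf} sets aside the lines that are close to being tangent, and must then control their number of intersections. We set aside individual intersection points instead. Their contribution to Crofton's integral can be computed exactly.

\section{The approach based on Steiner's formula}\label{sec:iid}

\subsection{The estimator}

Let $n\ge3$ and $m=\lceil\log n/(4(d+1))\rceil$. Define the weights
\[
\psi(k)=\frac{(-1)^k}{(k+1)^2}\binom{m-1}{k}\quad\text{for }0\le k<m,\qquad \psi(k)=0\quad\text{for }k\ge m .
\]
With $N_\rho(z)=\#\{i\le n:X_i\in\B(z,\rho)\}$, we estimate $V(\rho)$ by
\[
\hat V(\rho)=\int_{\R^d}\big(1-\psi(N_\rho(z))\big)\,dz .
\]
Since $\psi(0)=1$, this is the volume of $\bigcup_i\B(X_i,\rho)$, except that points covered by fewer than $m$ balls are reweighted.

Let $a_0,\dots,a_d$ be the numbers such that $P'(0)=\sum_la_lP(1+l/d)$ for every polynomial $P$ of degree at most $d$. By Steiner's formula,
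\begin{equation}\label{steiner}
A(S)=\frac1\rho\sum_{l=0}^da_lV\big((1+l/d)\rho\big)\qquad\text{for }0<\rho\le\alpha/2 .
\end{equation}
Let $\hat A(\rho)$ be the right-hand side of \eqref{steiner} with $\hat V$ in place of $V$.

As $\alpha$ is unknown, we combine several radii by a variant of Lepski's method \cite{lep}. Let $J=\lfloor\log_2\log n\rfloor$ and $Y_{-1}=0$. For $j=0,\dots,J$, let $Y_j$ be the point nearest to $Y_{j-1}$ in the interval
\[
I_j=\big[\hat A(2^{-j})-8^jr_n,\ \hat A(2^{-j})+8^jr_n\big].
\]
Our estimator is $\hat A_n=Y_J$. It depends on the sample alone.

\subsection{Main results in the iid case}

\begin{theorem}\label{th:up}
For $n$ large enough and all $f\in\F(\alpha,c_0,\infty)$,
\[
\|\hat A_n-A(S)\|_2\le C(n\log n)^{-2/(d+1)} .
\]
Moreover, for each such $f$, with probability one, $|\hat A_n-A(S)|\le C(n\log n)^{-2/(d+1)}$ for all but finitely many $n$.
\end{theorem}

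No estimator does better, even one that knows $\alpha$ and $c_0$.

\begin{theorem}\label{th:minimax}
For $n$ large enough,
\[
c\,(n\log n)^{-2/(d+1)}\le R_n(\alpha,c_0,\infty)\le C(n\log n)^{-2/(d+1)} .
\]
\end{theorem}

One may suspect that the lower bound is caused by unbounded densities. An upper bound on $f$ does lower the risk, by more than any power of $\log n$. However, it does not change the exponent, no matter how close $c_1/c_0$ is to one.

\begin{theorem}\label{th:bounded}
Let $c_0<c_1<\infty$. For $n$ large enough,
\[
n^{-2/(d+1)}e^{-C\sqrt{\log n}}\le R_n(\alpha,c_0,c_1)\le n^{-2/(d+1)}e^{-c\sqrt{\log n}} .
\]
\end{theorem}

Both lower bounds use only convex sets with $\mathcal C^\infty$ boundary. They therefore hold under the $\mathcal C^2$ assumption made in \cite{acf} for the $\alpha$-convex hull.

\subsection{Reflected Brownian motion}

Let $S\in\Roll$ have connected interior. Let $\X_T$ be the trajectory on $[0,T]$ of a reflected Brownian motion in $S$ whose drift is a Lipschitz gradient. The rate given for this model in \cite{acf} is $o((\log^2T/T)^{1/d})$, almost surely. Formula \eqref{steiner} gives a much smaller mean error, without any reweighting.

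\begin{proposition}\label{prop:rbm}
Assume that the initial law has a bounded density. Fix $0<\rho\le\alpha/2$, and let $\tilde A_T=\rho^{-1}\sum_la_l|B(\X_T,(1+l/d)\rho)|_d$. As $T\to\infty$, the error $\E|\tilde A_T-A(S)|$ is $O(T^{-2/(d-2)})$ if $d\ge3$. If $d=2$, it decays faster than any power of $T$.
\end{proposition}

\section{Discussion of the rates of convergence}\label{sec:rates}

When nothing is known about $\X$ except that $d_H(\X,S)\le\eps$, Theorem \ref{th:dw} shows that $\eps$ is the optimal order. For iid data, Theorem \ref{th:minimax} shows that the $\alpha$-convex hull bound of \cite{acf} has the right exponent, and exceeds the minimax rate by exactly the factor $(\log n)^{4/(d+1)}$.

Since $(d+3)/(2d+2)>2/(d+1)$ for $d\ge2$, the conjectured rate cannot be attained under the sampling assumptions of \cite{acf}. By Theorem \ref{th:bounded}, the same is true if the density is known up to a factor arbitrarily close to one. Our lower bounds use the freedom in $f$, and make no claim about samples known to be exactly uniform.

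We do not identify the constant in front of $\sqrt{\log n}$ in Theorem \ref{th:bounded}, and we do not claim that Proposition \ref{prop:rbm} is optimal. The constants in the definition of $\hat A_n$ were chosen to simplify the proofs, and are not tuned for moderate samples.

\section{Appendix}

\subsection{Proof of Theorem \ref{th:dw}}

For $0<b\le1$, say that $p\in r_{\theta,y}\cap\partial S$ is \emph{$b$-steep} if $1-\langle\eta_p,\theta\rangle^2<b^2$. Let $n^b(\theta,y)$ be the number of $b$-steep points of $r_{\theta,y}$.

\begin{lemma}\label{lem:steep}
$\I[n^b]=b^{d-1}A(S)$.
\end{lemma}

\begin{proof}
The area formula for the projection of $\partial S$ onto $\theta^\perp$ gives
\[
\int_{\theta^\perp}n^b(\theta,y)\,dy=\int_{\partial S}|\langle\eta_p,\theta\rangle|\,\one\{\langle\eta_p,\theta\rangle^2>1-b^2\}\,dp .
\]
Under $d\theta$, the variable $s=|\langle\eta_p,\theta\rangle|$ has mean $\beta(d)$ and a density proportional to $(1-s^2)^{(d-3)/2}$. The result follows from $\int_{\sqrt{1-b^2}}^1s(1-s^2)^{(d-3)/2}ds=b^{d-1}/(d-1)$.
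\end{proof}

\emph{Part 1, upper bound.} We have $d(\cdot,S)\le d(\cdot,\X)\le d(\cdot,S)+\eps$. Consider a component of $r_{\theta,y}\cap B(\X,4\eps)$ that is counted by $\hat n$. It is a segment containing a point at distance at most $\eps$ from $S$, and both of its endpoints are at distance at least $3\eps$ from $S$. So it meets $\Gamma_t$ at least twice if $\eps<t<3\eps$. By Crofton's formula,
\begin{equation}\label{upcrof}
\hat I_{d-1}(\X,\eps)\le|\Gamma_t|_{d-1}\qquad\text{for }\eps<t<3\eps .
\end{equation}
Now apply \eqref{tube} and let $t\downarrow\eps$. (Placing a parallel set of $S$ between two parallel sets of the data is also an ingredient of \cite{cc}.)

\emph{Part 1, lower bound.} Take $b=1-4\eps/\alpha$. Let $p$ be $b$-steep, $s=\langle\eta_p,\theta\rangle\ne0$ and $p'=p+\alpha s\theta$. Then
\[
|p'-(p+\alpha\eta_p)|=\alpha\sqrt{1-s^2}<\alpha-4\eps .
\]
Hence the segment $(p,p']$ lies in $\mathring\B(p+\alpha\eta_p,\alpha)$, so it misses $S$, and $d(p',\X)\ge d(p',S)>4\eps$. It follows that, within its component of $r_{\theta,y}\cap B(\X,4\eps)$, the point $p$ is the last point of $S$ if $s>0$, and the first one if $s<0$. Each component thus contains at most two $b$-steep points. A component containing one is counted by $\hat n$, because $S\subset B(\X,\eps)$. Therefore $\hat n\ge n^b$, and Lemma \ref{lem:steep} gives the bound.

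\emph{Part 2.} Let $0<\eps'<\eps$ and let $\X$ be a finite $\eps'$-dense subset of $\B(0,\alpha)$. Both $\B(0,\alpha)$ and $\B(0,\alpha+\eps-\eps')$ are admissible choices of $S$, and the ratio of their areas is $(1+(\eps-\eps')/\alpha)^{d-1}$. Let $\eps'\downarrow0$.

\emph{Part 3.} At almost every $p\in\partial S$ the outer normal $\eta_p$ exists, and $\mathring\B(p+\alpha\eta_p,\alpha)$ misses $S$ by \cite[Theorem 4.8(12)]{fed59}. This is all that Lemma \ref{lem:steep} and the lower bound used. For $0<t<\alpha$, the set $\Gamma_t$ is a $\mathcal C^1$ hypersurface \cite[Theorem 4.8]{fed59}, so \eqref{upcrof} still holds. Averaging it over $t$ with the coarea formula gives $\hat I_{d-1}(\X,\eps)\le(V(3\eps)-V(\eps))/(2\eps)$. Finally, $V$ is a polynomial on $[0,\alpha)$ by \cite[Theorem 5.6]{fed59}, and $V'(0)=A(S)$ for sets with Lipschitz boundary by \cite{acv}. \qed

\subsection{Proof of Theorem \ref{th:up}}

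\subsubsection*{Sketch of the proof}

A ball that enters $S$ to depth $s$ has probability at least of order $s^{(d+1)/2}$. On average, the weights $\psi$ detect it as soon as this probability exceeds $1/(nm)$, that is, when $s$ exceeds $r_n$. This controls the bias. The weights are large, but the fluctuations are smaller than $r_n$ by a power of $n$, which leaves room for them. From now on,
\[
w=n^{-2/(d+1)}(\log n)^2 .
\]

\subsubsection{Some useful lemmas}

\begin{lemma}\label{lem:cap}
Let $S\in\Roll$, $\rho\le\alpha$ and $s=\rho-d(z,S)\ge0$. Then $|\B(z,\rho)\cap S|_d\ge c\rho^{(d-1)/2}s^{(d+1)/2}$.
\end{lemma}

\begin{proof}
A point of $S$ nearest to $z$ lies in a ball $\B(o,\rho)\subset S$, and $|z-o|\le2\rho-s$. The intersection of the two balls therefore contains a double cone with axis of length $s$ and radius $(\rho s-s^2/4)^{1/2}\ge\sqrt{\rho s}/2$.
\end{proof}

\begin{lemma}\label{lem:lag}
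If $N$ is Poisson with mean $\lambda>0$, then $|\E\psi(N)|\le\min\{1,2/(m\lambda)\}$.
\end{lemma}

\begin{proof}
Let $L_m(x)=\sum_{k=0}^m\binom mk(-x)^k/k!$ be the Laguerre polynomial. (These polynomials also arise in the smoothed Good--Toulmin estimators of \cite{osw}.) Comparing coefficients,
\[
\E\psi(N)=e^{-\lambda}\sum_k\psi(k)\frac{\lambda^k}{k!}=e^{-\lambda}\,\frac{1-L_m(\lambda)}{m\lambda}.
\]
We have $|L_j(x)|\le e^{x/2}$ for $x\ge0$ (see \cite[(7.21.3)]{sze}), and $L_m'=-\sum_{j<m}L_j$. Hence $|1-L_m(\lambda)|\le\min\{2,m\lambda\}e^{\lambda/2}$.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $f\in\F(\alpha,c_0,\infty)$ and $q\ge2$. For $n$ large enough and $1/\log n\le\rho\le\min\{\alpha,1\}$,
\[
|\E\hat V(\rho)-V(\rho)|\le Cr_n/\rho,\qquad \|\hat V(\rho)-\E\hat V(\rho)\|_q\le C_q\,r_n\,n^{-1/(4(d+1))},
\]
where $C_q$ may also depend on $q$.
\end{lemma}

\begin{proof}
The count $N_\rho(z)$ is binomial. Denote its mean by $\lambda(z)$, and let
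\[
D=\{z\in B(S,\rho):\lambda(z)\le(\log n)^2\}.
\]
Since $N_\rho=0$ outside $B(S,\rho)$, we have $V(\rho)-\hat V(\rho)=Z+Z'$, where
\[
Z=\int_D\psi(N_\rho(z))\,dz,\qquad Z'=\int_{B(S,\rho)\setminus D}\psi(N_\rho(z))\,dz .
\]
Note that $|\psi|\le2^m\le2n^{1/(5(d+1))}$. For $z\in B(S,\rho)\setminus D$, Chernoff's bound gives $\prob(N_\rho(z)<m)\le e^{-(\log n)^2/8}$. As $V(\rho)\le C$, we obtain $\|Z'\|_q\le C_q/n$, which is negligible in both claims.

By Lemma \ref{lem:cap}, with $s=\rho-d(z,S)$,
\begin{equation}\label{mass}
\lambda(z)\ge cn\rho^{(d-1)/2}s^{(d+1)/2}.
\end{equation}
On $D$ this forces $s\le Cn^{-2/(d+1)}(\log n)^{(d+3)/(d+1)}\le w<\rho$, for $n$ large enough. So $D\subset\{\rho-w\le\phi\le\rho\}$, and $|D|_d\le Cw$ by \eqref{tube}.

\emph{Bias.} By Le Cam's inequality, the law of $N_\rho(z)$ is within $\lambda(z)^2/n$ in total variation of the Poisson law with the same mean. Lemma \ref{lem:lag}, \eqref{mass} and \eqref{tube} then give
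\begin{align*}
|\E Z|&\le C\,2^mw\,\frac{(\log n)^4}{n}+C\int_0^\infty\min\Big\{1,\frac1{mn\rho^{(d-1)/2}s^{(d+1)/2}}\Big\}ds\\
&\le\frac Cn+C(mn)^{-2/(d+1)}\rho^{-(d-1)/(d+1)}\le\frac{Cr_n}\rho .
\end{align*}
The integral converges because $(d+1)/2>1$.

\emph{Fluctuations.} For $x\in S$, let $g(x)=|D\cap\B(x,\rho)|_d$. We claim that
\begin{equation}\label{infl}
g(x)\le Cw^{(d+1)/2}.
\end{equation}
Choose $o$ with $x\in\B(o,\rho)\subset S$, and let $z\in D\cap\B(x,\rho)$. The vectors $u=x-o$ and $v=z-x$ have norm at most $\rho$, while $|u+v|\ge\rho+d(z,S)\ge2\rho-w$. Thus $\rho-w\le|v|\le\rho$, and the parallelogram law gives $|v-u|^2\le4\rho w\le4w$. So $v$ lies in the intersection of a spherical shell of thickness $w$ with a ball of radius $2\sqrt w$. This proves \eqref{infl}.

Replacing $X_i$ by $x$ changes $Z$ by at most $2^{m+1}(g(X_i)+g(x))$. The increments $\xi_i$ of the martingale $\E[Z\mid X_1,\dots,X_i]$ therefore satisfy $|\xi_i|\le2^{m+1}(g(X_i)+\E g(X_i))$. By \eqref{infl},
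\[
\sum_i\xi_i^2\le C4^mw^{(d+1)/2}(H+\E H),\qquad\text{where }H=\sum_ig(X_i)=\int_DN_\rho(z)\,dz .
\]
On $D$ we have $\|N_\rho(z)\|_{q/2}\le C_q(\log n)^2$, so $\|H\|_{q/2}\le C_qw(\log n)^2$. Burkholder's inequality and $(d+3)/4\ge5/4$ now yield
\[
\|Z-\E Z\|_q\le C_q\Big\|\sum_i\xi_i^2\Big\|_{q/2}^{1/2}\le C_q2^mw^{(d+3)/4}\log n\le C_q\,n^{-\frac{23}{10(d+1)}}(\log n)^{7/2}.
\]
Since $23/10>2+1/4$, the second claim follows.
\end{proof}

\subsubsection{End of the proof}

Write $A=A(S)$. By \eqref{steiner} and Lemma \ref{lem:vol}, there is a constant $C_0$ such that $|\E\hat A(2^{-j})-A|\le C_04^jr_n$ whenever $2^{1-j}\le\min\{\alpha,1\}$ and $j\le J$. Let $j_0$ be the least integer with $2^{1-j_0}\le\min\{\alpha,1\}$ and $2^{j_0}\ge C_0$. For $n$ large enough, $j_0\le J$. For $j_0\le j\le J$ the bias is at most $8^jr_n$, so
\[
d(A,I_j)\le\zeta_j:=|\hat A(2^{-j})-\E\hat A(2^{-j})| .
\]
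In particular, $|Y_{j_0}-A|\le2\cdot8^{j_0}r_n+\zeta_{j_0}$. Each $Y_j$ either lies between $Y_{j-1}$ and $A$, or is the point of $I_j$ nearest to $A$. Hence $|Y_j-A|\le\max\{|Y_{j-1}-A|,d(A,I_j)\}$, and by induction
\[
|\hat A_n-A|\le2\cdot8^{j_0}r_n+\zeta,\qquad\text{where }\zeta=\sum_{j=j_0}^J\zeta_j .
\]
Lemma \ref{lem:vol} gives $\|\zeta\|_q\le C_qr_nn^{-1/(4(d+1))}\log n$. The choice $q=2$ proves the first assertion. With $q=8(d+1)$, Markov's inequality shows that $\sum_n\prob(\zeta>r_n)<\infty$, and the Borel--Cantelli lemma proves the second. \qed

\subsection{Proofs of the lower bounds in Theorems \ref{th:minimax} and \ref{th:bounded}}

We attach many small bumps to a ball. Each bump is either absent or carries a random density. The following lemma is a version of the construction in \cite{wy}.

\begin{lemma}\label{lem:mom}
Let $K>1$, let $k\ge1$ be an integer, and put $\Delta=\big(\frac{\sqrt K-1}{\sqrt K+1}\big)^k$. There are probabilities $\nu_0,\nu_1$ on $\{0\}\cup[1,K]$, with $\nu_0(\{0\})\ge\Delta$ and $\nu_1(\{0\})=0$, that have the following property. If $\lambda>0$ and $\tau=2e\lambda K/k\le1/2$, then the two mixtures $\int\mathrm{Poisson}(\lambda u)\,\nu_i(du)$ are within $\tau^k$ in total variation.
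\end{lemma}

\begin{proof}
Let $P$ be the Chebyshev polynomial of degree $k$, transported affinely to $[1,K]$. It takes the values $\pm1$ alternately at points $x_0<\dots<x_k$ of $[1,K]$, and $|P(0)|=(\Delta+\Delta^{-1})/2\le1/\Delta$. Let $\ell_j$ be the Lagrange polynomials of these points. The sign of $\ell_j(0)$ is $(-1)^j$, so $\sum_j|\ell_j(0)|=|P(0)|$.

The signed measure $\delta_0-\sum_j\ell_j(0)\delta_{x_j}$ annihilates the polynomials of degree at most $k$. Its positive and negative parts thus have the same mass, $(1+|P(0)|)/2\le1/\Delta$. Normalizing them gives $\nu_0$ and $\nu_1$, which share their first $k$ moments. Expand $e^{-\lambda u}(\lambda u)^j/j!$ in powers of $u$. The terms of degree at most $k$ cancel, so the $\ell^1$ distance between the mixtures is at most
\[
\sum_{i+j>k}\frac{(\lambda K)^{i+j}}{i!\,j!}=\sum_{l>k}\frac{(2\lambda K)^l}{l!}\le\sum_{l>k}\tau^l\le\tau^k. \qedhere
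\]
\end{proof}

\emph{The sets.} Since $c_0\omega_d\alpha^d<1$, we can fix $R>\alpha$ such that $f_0=1/(\omega_dR^d)$ lies in $(c_0,c_1)$. Fix a smooth radial function $\chi:\R^d\to[0,1]$, supported in the unit ball, with $\chi(0)=1$. For small $\delta>0$, let $\theta_1,\dots,\theta_M$ be a maximal $3\delta$-separated subset of the unit sphere, so that $M\asymp\delta^{1-d}$. Define
\[
H_i=\big\{t\theta:\ |\theta|=1,\ R<t\le R+a\delta^2\chi((\theta-\theta_i)/\delta)\big\},\qquad S_E=\B(0,R)\cup\bigcup_{i\in E}H_i ,
\]
for $E\subset\{1,\dots,M\}$. The radial function of $S_E$ is smooth, and is within $Ca$ of the constant $R$ in $\mathcal C^2$ norm, uniformly in $\delta$ and $E$. Fix $a>0$ so small that all principal curvatures of $\partial S_E$ lie in $(0,1/\alpha)$. Then $S_E$ is convex, and $S_E\in\Roll$ by Blaschke's rolling theorem \cite[Section 3.2]{sch}.

The bumps are disjoint and congruent, with volume $v\asymp\delta^{d+1}$, and
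\[
A(S_E)=A(\B(0,R))+\sigma\,\#E\qquad\text{with }\sigma\ge c\delta^{d+1}.
\]
The bound on $\sigma$ holds because a radial graph $r(\theta)$ has area element $r^{d-2}(r^2+|\nabla r|^2)^{1/2}\ge r^{d-1}$.

\emph{The priors.} Put $\lambda=2nf_0v$, and let $\Delta$ and $\tau$ be as in Lemma \ref{lem:mom}. Suppose that $k$, $K$ and $\delta$ depend on $n$ in such a way that
\begin{equation}\label{cond}
Kf_0\le c_1,\qquad K\delta^2\to0,\qquad \tau\le1/2,\qquad M\tau^k\to0,\qquad M\Delta^2\to\infty .
\end{equation}
For $U\in(\{0\}\cup[1,K])^M$, let $g_U=f_0(\one_{\B(0,R)}+\sum_iU_i\one_{H_i})$. We have $1\le\int g_U\le1+CK\delta^2$. So, for $n$ large enough, $f_U=g_U/\int g_U$ belongs to $\F(\alpha,c_0,c_1)$. Its support is $S_E$ with $E=\{i:U_i>0\}$. Under hypothesis $j\in\{0,1\}$, draw the $U_i$ independently from $\nu_j$, and observe a Poisson process with intensity $2ng_U$.

The restriction of this process to $\B(0,R)$ is independent of the rest and has the same law under both hypotheses. The numbers of points in the bumps are iid, with the mixture laws of Lemma \ref{lem:mom}. Given these numbers, the points are uniform in each bump. The total variation distance between the two hypotheses is therefore at most $M\tau^k$, which tends to $0$.

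\emph{Reduction to testing.} We claim that \eqref{cond} implies, for $n$ large enough,
\begin{equation}\label{low}
R_n(\alpha,c_0,c_1)\ge\sigma M\Delta/16\ge c\,\delta^2\Delta .
\end{equation}
Suppose that, along a subsequence, some estimator has maximal risk below $\sigma M\Delta/16$. With probability tending to one the process has at least $n$ points. Given $U$, any $n$ of them, drawn at random without replacement, form an iid sample from $f_U$. By Markov's inequality, the estimator computed from them is within $\sigma M\Delta/4$ of $A(S_E)$ with probability at least $3/4-o(1)$.

The means of $A(S_E)$ under the two hypotheses differ by at least $\sigma M\Delta$, and its variance is at most $\sigma^2M=o((\sigma M\Delta)^2)$. Comparing the estimator with the midpoint of the two means thus gives a test whose two error probabilities sum to at most $1/2+o(1)$. This contradicts the total variation bound, and proves \eqref{low}.

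\emph{The case $c_1=\infty$.} Take $k=\lceil2\log n\rceil$, $K=k^2$ and $\delta^{d+1}=a'/(nk)$. Then $\tau\le Ca'\le1/2$ for a small constant $a'$. Moreover, $\Delta\to e^{-2}$, $M=n^{(d-1)/(d+1)+o(1)}$ and $\tau^k\le1/n$. So \eqref{cond} holds, and \eqref{low} gives $R_n\ge cr_n$. Together with Theorem \ref{th:up}, this proves Theorem \ref{th:minimax}.

\emph{The case $c_1<\infty$.} Take $k=\lceil\sqrt{\log n}\,\rceil$, $K=c_1/f_0$ and $\delta^{d+1}=e^{-k}/n$. For $n$ large enough, $\tau\le Ce^{-k}/k\le e^{-k}$, so $\tau^k\le1/n$. Again $M=n^{(d-1)/(d+1)+o(1)}$, and $\Delta\ge e^{-Ck}$. So \eqref{cond} holds, and \eqref{low} gives the lower bound of Theorem \ref{th:bounded}. \qed

\subsection{Proof of the upper bound in Theorem \ref{th:bounded}}

\subsubsection*{Sketch of the proof}

When $c_0\le f\le c_1$ on $S$, the polynomial $1-(1-f/c_1)^k$ is exponentially close to $\one_S$. We estimate it on very small cylinders near the boundary, and insert the result into a quadratic functional that approximates the area. As in \cite{apr}, a hull built from half of the sample locates the boundary. We take
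\[
k=\Big\lfloor\frac{\sqrt{\log n}}{2(d+1)}\Big\rfloor,\qquad\gamma=\exp\Big(-\frac{kc_0}{2c_1}\Big),\qquad h=\sqrt{\gamma w}.
\]
It suffices to construct an estimator with risk at most $C\gamma w$. Throughout, $n$ is large enough.

\subsubsection{Two geometric lemmas}

Let $\M u(x)$ be the average of $u$ over $\B(x,h)$, and define
\[
\Psi(u_1,u_2)=\frac{C_d}h\int_{\R^d}\Big(\frac{u_1+u_2}2-u_1\,\M u_2\Big),\qquad C_d=\frac{2(d+1)}{d\,\beta(d)} .
\]
The next lemma quantifies the classical relation between the covariogram and the perimeter (see \cite{gal}).

\begin{lemma}\label{lem:cov}
$|\Psi(\one_S,\one_S)-A(S)|\le Ch^2$.
\end{lemma}

\begin{proof}
Let $0<t\le h$. If exactly one of $x$ and $x-t\theta$ is in $S$, the segment between them meets $\partial S$. So the trace of $S\triangle(S+t\theta)$ on $r_{\theta,y}$ has length at most $t\,n_{\partial S}(\theta,y)$.

Conversely, let $p$ be $b$-steep, with $b^2=1-t^2/(4\alpha^2)$. The two rolling balls at $p$ cut from $r_{\theta,y}$ chords of length $2\alpha|\langle\eta_p,\theta\rangle|>t$, on opposite sides of $p$. Hence the open segment $(p,p+t\theta)$ lies in $S\triangle(S+t\theta)$ and misses $\partial S$. Such segments are disjoint, so the trace has length at least $t\,n^b(\theta,y)$. By Lemma \ref{lem:steep},
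\[
\Big(1-\frac{t^2}{4\alpha^2}\Big)^{(d-1)/2}A(S)\le\frac1{\beta(d)t}\int|S\triangle(S+t\theta)|_d\,d\theta\le A(S).
\]
Finally, $\Psi(\one_S,\one_S)$ is $C_d/(2h)$ times the average of $|S\triangle(S+x)|_d$ over $x\in\B(0,h)$, and the average of $|x|$ over this ball is $dh/(d+1)$.
\end{proof}

Let $\X'$ consist of the first $\lfloor n/2\rfloor$ observations, and let $\rho=\alpha/2$. Define
\[
F=\{z:d(z,\X')\ge\rho\},\qquad\hat\phi(x)=\rho-d(x,F),\qquad G=\{0<\hat\phi\le w\}.
\]
The set $\{\hat\phi\le0\}$ is the $\rho$-convex hull of $\X'$ (see \cite{rc}). For $x\in G$, let $\hat\eta_x$ be the unit vector from $x$ towards its nearest point in $F$, ties being broken lexicographically. Define the cylinder
\[
Q_x=\{x+t\hat\eta_x+y:\ |t|\le\gamma^2w,\ y\perp\hat\eta_x,\ |y|\le\gamma^2\sqrt w\}.
\]

\begin{lemma}\label{lem:pilot}
With probability at least $1-1/n$, we have $\{\hat\phi\le0\}\subset S\subset\{\hat\phi\le w\}$ and $G\subset\{|\phi|\le w\}$, and the following hold for all $x\in G$:
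\begin{enumerate}
\item $|\phi(y)-\phi(x)|\le C\gamma^2w$ for all $y\in Q_x$;
\item $|G\cap\B(x,6\sqrt w)|_d\le Cw^{(d+1)/2}$ and $\M\one_G(x)+|\frac12-\M\one_S(x)|\le Cw/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal $w/2$-separated subset of $B(S,\rho-w)$ has at most $Cw^{-d}$ points. By Lemma \ref{lem:cap}, the ball of radius $\rho-2w/3$ around each of them has probability at least $cw^{(d+1)/2}=c(\log n)^{d+1}/n$. So, with probability at least $1-1/n$, all these balls meet $\X'$. On this event,
\[
\{\phi\ge\rho\}\subset F\subset\{\phi\ge\rho-w\}.
\]
Let $p$ be a point of $\partial S$ nearest to $x$. The first inclusion gives $p+\rho\eta_p\in F$, and $d(x,F)\le\max\{\rho-\phi(x),0\}$. The second gives $d(x,F)\ge\rho-w-\phi(x)$. Thus $\min\{\phi,\rho\}\le\hat\phi\le\phi+w$, which proves the stated inclusions.

Now let $x\in G$, let $z$ be its nearest point in $F$, and let $o=p-\alpha\eta_p$. Then $x-o=(\alpha+\phi(x))\eta_p$ and $\rho-w\le|z-x|\le\rho-\phi(x)$. Since $\B(o,\alpha)\subset S$, we also have $|z-o|\ge\alpha+\rho-w$. Therefore
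\[
|z-x|\,|x-o|\,|\hat\eta_x-\eta_p|^2=(|z-x|+|x-o|)^2-|z-o|^2\le2(\alpha+\rho)w,
\]
and so $|\hat\eta_x-\eta_p|\le C\sqrt w$.

As $\phi$ is $1$-Lipschitz and $\phi(p\pm\alpha\eta_p)=\pm\alpha$, for all $y$ we have
\[
\alpha-|y-p-\alpha\eta_p|\le\phi(y)\le|y-p+\alpha\eta_p|-\alpha,
\]
with equality at $y=x$. Using $|u+v|\le|u|+\langle u,v\rangle/|u|+|v|^2/(2|u|)$ on both sides, we get
\begin{equation}\label{taylor}
|\phi(y)-\phi(x)-\langle y-x,\eta_p\rangle|\le|y-x|^2/\alpha .
\end{equation}
Together with the bound on $|\hat\eta_x-\eta_p|$, this proves item 1.

Inside $\B(x,6\sqrt w)$, \eqref{taylor} shows that $G$ is contained in the slab $\{y:|\langle y-x,\eta_p\rangle|\le Cw\}$. The same holds for the symmetric difference between $S$ and the half-space $\{y:\langle y-x,\eta_p\rangle\le0\}$. Since $h\le\sqrt w$, item 2 follows.
\end{proof}

\subsubsection{The estimator and its risk}

Draw independent Poisson variables $n_1,n_2$ with mean $n/8$. Suppose for the moment that the sequence of observations is infinite. The next $n_1$ and the following $n_2$ observations after $\X'$ then form two Poisson processes with intensity $nf/8$, independent of each other and of $\X'$. For $i=1,2$, let $N_i(x)$ be the number of points of the $i$th process in $Q_x$. Put
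\[
\mu=c_1n|Q_x|_d/8=c_1\omega_{d-1}\gamma^{2d}(\log n)^{d+1}/4 .
\]
Let $\hat u_i=1$ on $\{\hat\phi\le0\}$ and $\hat u_i=0$ on $\{\hat\phi>w\}$. For $x\in G$, let
\[
\hat u_i(x)=1-\sum_{j=0}^k\binom kj(-\mu)^{-j}\big(N_i(x)\big)_j,\qquad\text{where }(N)_j=N(N-1)\cdots(N-j+1).
\]
The estimator is $\Psi(\hat u_1,\hat u_2)$, truncated to $[0,d/(c_0\alpha)]$. If $n_1+n_2>n/2$, which has probability at most $e^{-cn}$, we return $0$ instead. Thus only $n$ observations are used. Averaging over $(n_1,n_2)$ removes the randomization without increasing the risk.

The truncation does not increase the error, and it makes the exceptional events contribute at most $C/n$ to the risk. So we condition on a sample $\X'$ for which Lemma \ref{lem:pilot} holds, and bound $\E|\Psi(\hat u_1,\hat u_2)-A(S)|$. The errors $e_i=\hat u_i-\one_S$ vanish outside $G$. Since the operator $\M$ is symmetric,
\[
\Psi(\hat u_1,\hat u_2)-\Psi(\one_S,\one_S)=\int_GW,\qquad W=\frac{C_d}h\Big((e_1+e_2)\big(\tfrac12-\M\one_S\big)-e_1\M e_2\Big).
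\]

\emph{Mean.} Let $\bar f(x)$ be the average of $f$ over $Q_x$. Then $N_i(x)$ is Poisson with mean $\mu\bar f(x)/c_1$, so
\[
\E\hat u_i(x)=1-(1-\bar f(x)/c_1)^k\in[0,1].
\]
Hence $\bar e=\E e_1=\E e_2$ satisfies $|\bar e|\le\one_G$. If $x\in G$ and $|\phi(x)|>C\gamma^2w$, item 1 of Lemma \ref{lem:pilot} shows that $Q_x$ lies on the same side of $\partial S$ as $x$. In that case $\bar e(x)=0$ if $x\notin S$, and $|\bar e(x)|\le e^{-kc_0/c_1}=\gamma^2$ if $x\in S$. By \eqref{tube}, $\int|\bar e|\le C\gamma^2w$. The independence of $e_1$ and $e_2$, and item 2, now give
\[
\Big|\E\int_GW\Big|\le\frac{Cw}{h^2}\int|\bar e|\le C\gamma w .
\]

\emph{Variance.} For $n$ large enough, $\mu\le1$ and $k/\mu\le\gamma^{-2d}\le e^{dk}$. From $\binom kj(N)_j=(k)_j\binom Nj$ we obtain $|1-\hat u_i(x)|\le(k/\mu)^k2^{N_i(x)}$ on $G$. Since $\E4^{N_i(x)}\le e^{3\mu}$,
\[
\|e_i(x)\|_2\le Ce^{dk^2}\le C\Lambda,\qquad\text{where }\Lambda=n^{d/(4(d+1)^2)}.
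\]
By independence and item 2, $\|W(x)\|_2\le C\Lambda^2w/h^2=C\Lambda^2/\gamma$. The variable $W(x)$ depends only on the points of the two processes in $\B(x,3\sqrt w)$. So $W(x)$ and $W(x')$ are independent when $|x-x'|>6\sqrt w$. Using $|G|_d\le Cw$ and item 2 once more,
\[
\Big(\operatorname{Var}\int_GW\Big)^{1/2}\le\frac{C\Lambda^2}\gamma\,w^{(d+3)/4}\le C\gamma w\cdot\frac{\Lambda^2w^{1/4}}{\gamma^2}.
\]
The last factor equals $n^{-1/(2(d+1)^2)+o(1)}$, which tends to $0$. With Lemma \ref{lem:cov} and $h^2=\gamma w$, the risk is at most $C\gamma w$. \qed

\subsection{Proof of Proposition \ref{prop:rbm}}

Here the constants may depend on $S$, $\rho$, the drift and the initial law. Let $q=2(d-1)/(d-2)$ if $d\ge3$, and fix any $q\ge2$ if $d=2$. By \eqref{steiner}, it is enough to show that, for $\rho\le t\le\alpha$,
\begin{equation}\label{rbm}
\E\big|V(t)-|B(\X_T,t)|_d\big|=\int_{B(S,t)}\prob\big(\X_T\cap\B(z,t)=\emptyset\big)\,dz\le CT^{-q/(d-1)} .
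\end{equation}
The process is reversible with respect to a probability $\pi$ whose density on $S$ is bounded from above and from below. Its Dirichlet form is $\frac12\int|\nabla u|^2d\pi$ on $H^1(\mathring S)$. The process killed on $\B(z,t)$ corresponds to the restriction of this form to the functions vanishing there \cite[Theorem 4.4.2]{fot}. The probability in \eqref{rbm} is therefore at most $Ce^{-c\lambda_zT}$, where $\lambda_z$ is the infimum of $\int_S|\nabla u|^2/\int_Su^2$ over those functions.

Let $\bar u$ be the mean of $u$ over $S$. The Poincar\'e and Sobolev trace inequalities state that
\[
\|u-\bar u\|_{L^2(S)}+\|u-\bar u\|_{L^q(\partial S)}\le C\|\nabla u\|_{L^2(S)} .
\]
Suppose that $u$ vanishes on $\B(z,t)\cap S$. If $z\in S$, this set has volume at least $c$ by Lemma \ref{lem:cap}. Then $|\bar u|\le C\|\nabla u\|_{L^2(S)}$, and so $\lambda_z\ge c$.

Now let $z=p+(t-s)\eta_p$, with $p\in\partial S$ and $0<s<t$. For $x\in\partial S$, the inside rolling condition gives $\langle x-p,\eta_p\rangle\ge-|x-p|^2/(2\alpha)$, so $|x-z|^2\le(t-s)^2+2|x-p|^2$. Thus $\mathring\B(z,t)$ contains $\partial S\cap\B(p,\sqrt{ts}/2)$, a set of area at least $cs^{(d-1)/2}$ on which the trace of $u$ vanishes. It follows that $|\bar u|\le Cs^{-(d-1)/(2q)}\|\nabla u\|_{L^2(S)}$, and so $\lambda_z\ge cs^{(d-1)/q}$.

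By \eqref{tube}, the integral in \eqref{rbm} is at most
\[
Ce^{-cT}+C\int_0^\infty\exp\big(-cTs^{(d-1)/q}\big)\,ds\le CT^{-q/(d-1)},
\]
as required. \qed

\end{document}
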